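\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}[corollary]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\btheta}{\bm{\theta}}

\title{A coupling proof of the strong composition theorem\\ for junta complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

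\begin{document}
\maketitle

\begin{abstract}
Blanc, Koch, Strassle, and Tan showed that the accuracy with which a junta can approximate a composed function $g\circ f$ is governed by the junta approximability of $f$ and the multivariate noise stability of $g$. Their proof uses Fourier analysis over the biased hypercube.

We give an elementary proof of their theorem in full, for every input distribution and every bias. Each of its two bounds comes from a short coupling that treats one block of the input at a time. We use no Fourier analysis, and no property of noise stability beyond its definition. The proof also yields a new structural fact: a near-optimal approximator can be built by feeding approximators of $f$ into a {\sl restriction of $g$ itself}.
\end{abstract}

\section{Introduction}

A function of many variables is often nearly determined by a few of them. Functions that depend on at most $r$ variables are called {\sl $r$-juntas}, and the distance from a given function to the nearest $r$-junta is a basic quantity in learning theory and property testing. As with any measure of complexity, one would like to know what happens to it under composition. Given $f:\bits^n\to\bits$ and $g:\bits^k\to\bits$, how well can a junta approximate
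\[
(g\circ f)(x^{(1)},\ldots,x^{(k)}) := g\big(f(x^{(1)}),\ldots,f(x^{(k)})\big)\,?
\]

Blanc, Koch, Strassle, and Tan~\cite{BKST23} determined the best possible advantage up to a polynomial. Their {\sl strong composition theorem} implies that a noise sensitive $g$ drives up both the size and the error of junta approximators. They used it to boost junta testers, and to prove that distribution-free tolerant junta testing is NP-hard at constant distance.

\paragraph{This work.} We give a simpler proof of the strong composition theorem. Noise stability is defined by a pair of correlated strings, and we construct such a pair directly from the approximation problem, once for each bound. Checking that a construction is correct means computing three moments of a pair of bits. The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:proof} and relies on no outside results.

\section{Our results and techniques}

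\subsection{Main result: An elementary proof of the strong composition theorem}

\paragraph{Notation.} The {\sl advantage} of $q$ in approximating $f$ under a distribution $\D$ is
\[
\Adv_\D(f,q):=\E_{\bx\sim\D}[f(\bx)q(\bx)]=1-2\cdot\error_\D(f,q).
\]
We write $\Adv_\D(f,S)$ for the best advantage of a function that depends only on the variables in $S$. We write $\Adv_\D(f,r)$ for the best advantage of an $r$-junta, and $\tilde f_r$ for an $r$-junta attaining it. The distribution on $\bits$ with mean $\mu$ is denoted $\pi_\mu$.

\begin{definition}[Multivariate noise stability]\label{def:stab}
Let $\mu\in(-1,1)$ and $\rho\in[0,1]^k$. Draw $\by\sim(\pi_\mu)^k$. Form $\bz$ by keeping each $\by_i$ with probability $\rho_i$ and otherwise redrawing it from $\pi_\mu$, independently for each $i$. We call such a pair $(\by,\bz)$ {\sl $\rho$-correlated}, and set
\[
\Stab_{\mu,\rho}(g):=\E[g(\by)g(\bz)].
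\]
The subscript $\mu$ is dropped when it is $0$.
\end{definition}

Consider approximators of the form $h(\tilde f_{r_1},\ldots,\tilde f_{r_k})$, where the $i$th inner function reads the $i$th block and $r_1+\cdots+r_k=R$. These are $R$-juntas. For fixed $r_1,\ldots,r_k$, the advantage is maximized by letting $h$ be the sign of the conditional mean of $g\circ f$ given the $k$ inner values. With this $h$ the approximator is called {\sl canonical}.

\medskip
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
\begin{theorem}[The strong composition theorem for balanced $f$ \cite{BKST23}]\label{thm:balanced}
Let $g:\bits^k\to\bits$, let $f:\bits^n\to\bits$ have mean $0$ under $\D$, and let $R\ge0$ be an integer. Among the vectors
\[
\big(\Adv_\D(f,r_1),\ldots,\Adv_\D(f,r_k)\big)\quad\text{with}\quad r_1+\cdots+r_k=R,
\]
let $\rho$ be one that maximizes $\Stab_\rho(g)$. Then
\begin{align*}
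\Stab_\rho(g)^2&\le \textnormal{Advantage of the best canonical approximator}\\
&\le \Adv_{\D^k}(g\circ f,R)\le\sqrt{\Stab_\rho(g)}.
\end{align*}
\end{theorem}
\end{tcolorbox}
\medskip

This is a consequence of a more general statement in~\cite{BKST23}, which allows biased $f$ and arbitrary inner approximators. We prove the general statement as Theorem~\ref{thm:general}.

\paragraph{The original proof.} In~\cite{BKST23}, both bounds go through the second moment of the conditional mean of $g\circ f$ given what the approximator sees. This moment is computed by expanding $g$ in the $\mu$-biased Fourier basis, evaluating the expansion under a random product distribution, and cancelling the cross terms. A separately derived spectral formula identifies the result as a noise stability. Its correlation vector is in general not the one in the theorem, so the proof also needs noise stability to be monotone, which is again read off the spectrum.

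\paragraph{Our proof.} We arrange for each coordinate to have exactly the right correlation before $g$ is ever applied. There is then no $k$-dimensional quantity to compute or compare. Let $\by_i$ be the value of $f$ on the $i$th block.
\begin{itemize}
\item[$\circ$] For the lower bound, we use the $i$th inner approximator to make a random guess $\bz_i$ for $\by_i$, and output $g(\bz)$. We tune the guesses so that $(\by,\bz)$ is a correlated pair. The expected advantage is then a noise stability by definition.
\item[$\circ$] For the upper bound, we give the junta a hint that leaves each $\by_i$ either known or a fair coin. Two independent ways of flipping the coins form a correlated pair, and Cauchy--Schwarz finishes the argument.
\end{itemize}

\subsection{A by-product: Restrictions of $g$ are near-optimal combining functions}

It is shown in~\cite{BKST23} that the obvious choice $h=g$ can have error close to $1$, which is why the canonical $h$ is used there. Our proof shows that it is enough to fix some inputs of $g$ to constants. We call a function obtained this way a {\sl restriction} of $g$.

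\begin{corollary}[Restrictions achieve nearly optimal error]\label{cor:restriction}
For all $g$, $f$, $\D$, and $R$, there are budgets $r_1+\cdots+r_k=R$ and a restriction $h$ of $g$ such that the error of $h(\tilde f_{r_1},\ldots,\tilde f_{r_k})$ in approximating $g\circ f$ under $\D^k$ is at most $4$ times that of the best $R$-junta.
\end{corollary}

The factor $4$ was proved in~\cite{BKST23} with no guarantee on the form of $h$. A restriction inherits much of the structure of $g$. For example, it is monotone if $g$ is, and its circuit size is no larger.

\section{Other related work}

The proof in~\cite{BKST23} is the only earlier proof of the theorem that we know of, and we share with it the use of the conditional means of $f$. The devices in our couplings are classical. Our contribution is to tune them so that they give this theorem directly.

\paragraph{Hard-core sets and erasures.} Our upper bound follows the outline of O'Donnell's hardness amplification theorem~\cite{OD02}. There, Impagliazzo's hard-core lemma~\cite{Imp95} lets one treat $f$ as a fair coin on part of its domain. The advantage is then bounded by the {\sl expected bias} of $g$, and in turn by the square root of a noise stability. See also the treatment by Healy, Vadhan, and Viola~\cite{HVV06}. For circuits this route loses in size. For a fixed set of visible variables, the hard core can be written down explicitly and nothing is lost. The explicit form is a biased version of the erasure decomposition used in coding theory~\cite{RU08}.

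\paragraph{Guessing from the posterior.} Our lower bound starts from the idea of guessing a label by sampling it from its conditional distribution. This rule, and its comparison with the optimal one, appear in Cover and Hart's analysis of nearest neighbor classification~\cite{CH67}.

\paragraph{Soft juntas.} Blanc, Hayderi, Koch, and Tan~\cite{BHKT24} compare predicting $g$ from noisy bits with predicting it from a random subset of the bits, under the uniform distribution. Their comparison is also Fourier-analytic.

\section{Discussion and future work}

The couplings use nothing about the blocks except their independence. The proof of Theorem~\ref{thm:general} therefore works unchanged when each block has its own inner function, distribution, and bias. On the other hand, it matters that a junta chooses its variables in advance. A decision tree can let its queries in one block depend on what it saw in another, and it would be interesting to find couplings that tolerate this. We also do not know whether the constant $4$ in Corollary~\ref{cor:restriction} can be improved.

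\section{Preliminaries}\label{sec:prelim}

Random variables are set in bold. We let $\sign(0)=1$, and take a conditional expectation given an event of probability zero to be $0$. Constant functions are juntas, so if $f$ has mean $\mu$, then $\Adv_\D(f,S)$ and $\Adv_\D(f,r)$ are always at least $|\mu|$.

We need two facts, valid for every $g:\bits^k\to\bits$.

\begin{fact}[Three moments determine a correlated pair]\label{fact:moments}
Let $\mu\in(-1,1)$ and $\rho\in[0,1]^k$. If $(\by_1,\bz_1),\ldots,(\by_k,\bz_k)$ are independent pairs of $\pm1$ bits with
\[
\E[\by_i]=\E[\bz_i]=\mu\qquad\text{and}\qquad \E[\by_i\bz_i]=\mu^2+(1-\mu^2)\rho_i,
\]
then $\E[g(\by)g(\bz)]=\Stab_{\mu,\rho}(g)$.
\end{fact}

\begin{proof}
The three moments determine the distribution of $(\by_i,\bz_i)$, because $\Pr[\by_i=s,\bz_i=t]=\frac14\E[(1+s\by_i)(1+t\bz_i)]$. The pairs in Definition~\ref{def:stab} are independent and have the same moments.
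\end{proof}

\begin{fact}[Two copies]\label{fact:copies}
If $\by,\bz\in\bits^k$ are independent and identically distributed conditioned on $\bv$, then every $\pm1$-valued function $H$ satisfies
\[
\E[g(\by)H(\bv)]^2\le\E[g(\by)g(\bz)].
\]
\end{fact}

\begin{proof}
With $G(\bv):=\E[g(\by)\mid\bv]$, the left side is $\E[G(\bv)H(\bv)]^2$ and the right side is $\E[G(\bv)^2]$. Apply Cauchy--Schwarz.
\end{proof}

\section{The strong composition theorem for juntas}\label{sec:proof}

\begin{theorem}[General form of Theorem~\ref{thm:balanced} \cite{BKST23}]\label{thm:general}
Let $g:\bits^k\to\bits$, and let $f:\bits^n\to\bits$ have mean $\mu\in(-1,1)$ under $\D$.
\begin{enumerate}
\item \textbf{Lower bound on advantage:} For all $q^{(1)},\ldots,q^{(k)}:\bits^n\to\bits$ there is an $h:\bits^k\to\bits$ with
\[
\Adv_{\D^k}\big(g\circ f,\,h(q^{(1)},\ldots,q^{(k)})\big)\ge\Stab_{\mu,\alpha}(g),
\quad\text{where }\ \alpha_i:=\max\Big(0,\frac{\Adv_\D(f,q^{(i)})^2-\mu^2}{1-\mu^2}\Big).
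\]
\item \textbf{Upper bound on advantage:} Let $S$ consist of the variables $S_i\subseteq[n]$ of the $i$th block, for each $i\in[k]$. For all numbers $a_i$ with $\Adv_\D(f,S_i)\le a_i\le1$,
\[
\Adv_{\D^k}(g\circ f,S)\le\sqrt{\Stab_{\mu,\beta}(g)},
\quad\text{where }\ \beta_i:=\frac{a_i-\mu^2}{1-\mu^2}.
\]
\end{enumerate}
\end{theorem}

The statement in~\cite{BKST23} is the case $a_i=\Adv_\D(f,S_i)$. Note that $\beta_i\in[0,1]$, as $a_i\ge|\mu|\ge\mu^2$.

Both proofs use the following setup. Draw $\bx\sim\D^k$ and let $\by_i:=f(\bx^{(i)})$, so that $(g\circ f)(\bx)=g(\by)$. The approximator sees some function $\bw_i$ of each block $\bx^{(i)}$. We write
\[
\bnu_i=\nu_i(\bw_i):=\E[\by_i\mid\bw_i].
\]
The pairs $(\by_i,\bw_i)$ are independent across $i$, and $\E[\bnu_i]=\E[\by_i]=\mu$.

\subsection{Proof of the lower bound on advantage}\label{sec:lower}

Take $\bw_i:=q^{(i)}(\bx^{(i)})$. By Cauchy--Schwarz, $\E[\bnu_i^2]$ is at least $\E[\bnu_i]^2=\mu^2$, and also at least $\E[\bnu_i\bw_i]^2=\E[\by_i\bw_i]^2=\Adv_\D(f,q^{(i)})^2$. So there is a $\lambda_i\in[0,1]$ with
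\[
(1-\lambda_i)\mu^2+\lambda_i\E[\bnu_i^2]=\max\big(\mu^2,\Adv_\D(f,q^{(i)})^2\big)=\mu^2+(1-\mu^2)\alpha_i.
\]
Draw $\bu$ uniformly from $[-1,1]^k$, independently of $\bx$, and make the guesses
\begin{equation}\label{eq:guess}
\bz_i:=\sign\big((1-\lambda_i)\mu+\lambda_i\nu_i(\bw_i)-\bu_i\big).
\end{equation}
The pairs $(\by_i,\bz_i)$ are independent, and $\E[\bz_i\mid\bx]=(1-\lambda_i)\mu+\lambda_i\bnu_i$. Since $\E[\by_i\bnu_i]=\E[\bnu_i^2]$, we get
\[
\E[\bz_i]=\mu\qquad\text{and}\qquad\E[\by_i\bz_i]=(1-\lambda_i)\mu^2+\lambda_i\E[\bnu_i^2]=\mu^2+(1-\mu^2)\alpha_i.
\]
By Fact~\ref{fact:moments}, $\E[g(\by)g(\bz)]=\Stab_{\mu,\alpha}(g)$. Fix a value of $\bu$ for which the expectation over $\bx$ is at least this large. Then $g(\bz)$ is a function of $\bw$ alone, and we take it as $h$. \qed

\subsection{Proof of the upper bound on advantage}\label{sec:upper}

Take $\bw_i$ to be the bits of $\bx^{(i)}$ indexed by $S_i$, so that every junta on $S$ has the form $H(\bw)$. The junta $\sign(\bnu_i)$ approximates $f$ with advantage $\E|\bnu_i|$, so $\E|\bnu_i|\le a_i\le1$. Hence some fixed convex combination $\btheta_i$ of $|\bnu_i|$ and $1$ has $\E[\btheta_i]=a_i$. Given $\bw$, draw a hint $\bb\in\{-1,0,1\}^k$ with independent coordinates
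\[
\bb_i:=\begin{cases}
+1&\text{with probability }(\btheta_i+\bnu_i)/2,\\
-1&\text{with probability }(\btheta_i-\bnu_i)/2,\\
0&\text{with probability }1-\btheta_i.
\end{cases}
\]
Form $\by'$ by replacing each zero of $\bb$ with a fresh uniform bit. Form $\bz$ from the same $\bb$ in the same way, with new uniform bits.

Given $\bw$, both $\by$ and $\by'$ have independent coordinates with means $\bnu_i$. Thus $(\bw,\by')$ has the same distribution as $(\bw,\by)$. The pairs $(\by'_i,\bz_i)$ are independent, as each is generated from $\bw_i$ and its own randomness, and they satisfy
\[
\E[\by'_i]=\E[\bz_i]=\mu\qquad\text{and}\qquad\E[\by'_i\bz_i]=\Pr[\bb_i\ne0]=a_i=\mu^2+(1-\mu^2)\beta_i.
\]
Fact~\ref{fact:copies} with $\bv=(\bw,\bb)$, followed by Fact~\ref{fact:moments}, now gives
\[
\E[g(\by)H(\bw)]^2=\E[g(\by')H(\bw)]^2\le\E[g(\by')g(\bz)]=\Stab_{\mu,\beta}(g).\tag*{\qed}
\]

\subsection{Proofs of the consequences}

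\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Suppose the best $R$-junta reads the variables $S_i$ in block $i$, and choose $r_i\ge|S_i|$ summing to $R$. Part 2 of Theorem~\ref{thm:general} with $a_i=\Adv_\D(f,r_i)$ bounds its advantage by $\sqrt{\Stab_a(g)}$. This is at most $\sqrt{\Stab_\rho(g)}$ by the choice of $\rho$. The middle inequality holds because canonical approximators are $R$-juntas.

For the first inequality, let $r_1,\ldots,r_k$ now be the budgets that define $\rho$. By Part 1 with $q^{(i)}=\tilde f_{r_i}$, some $h$ has advantage at least $\Stab_\alpha(g)$, where $\alpha_i=\rho_i^2$. The canonical $h$ does at least as well. Finally, draw $\bv\in\bits^k$ uniformly, and let $\by$ and $\bz$ each be $\rho$-correlated with $\bv$, independently given $\bv$. Then $\E[\by_i\bz_i]=\rho_i^2$, so Facts~\ref{fact:copies} and~\ref{fact:moments} give
\[
\Stab_\rho(g)^2=\E[g(\by)g(\bv)]^2\le\E[g(\by)g(\bz)]=\Stab_\alpha(g).\qedhere
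\]
\end{proof}

This completes the proof of both forms of the composition theorem. It remains to prove the by-product.

\begin{proof}[Proof of Corollary~\ref{cor:restriction}]
Let $\mu$ be the mean of $f$. If $|\mu|=1$, then $g\circ f$ is almost surely constant, and a restriction fixing every input has error $0$. So assume $|\mu|<1$. Let the best $R$-junta have error $\varepsilon\le\frac12$, and choose budgets $r_i\ge|S_i|$ for it as above. Apply Theorem~\ref{thm:general} with $q^{(i)}=\tilde f_{r_i}$ and $a_i=\Adv_\D(f,r_i)\ge|\mu|$.

\smallskip
{\sl The function $h$ of Section~\ref{sec:lower} is a restriction of $g$.} We have
\[
\E[\by_i(1+\bw_i)]=\mu+a_i\ge0\qquad\text{and}\qquad\E[\by_i(1-\bw_i)]=\mu-a_i\le0,
\]
so $\nu_i(1)\ge0\ge\nu_i(-1)$. Once $\bu$ is fixed, the guess~\eqref{eq:guess} is therefore a nondecreasing function of the bit $\bw_i$. It is either $\bw_i$ itself or a constant.

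\smallskip
{\sl The error is at most $4\varepsilon$.} Let $N(\rho):=\frac12(1-\Stab_{\mu,\rho}(g))$ be the probability that $g$ takes different values on a $\rho$-correlated pair. By Part 1, our approximator has error at most $N(\alpha)$. By Part 2, $N(\beta)\le\frac12(1-(1-2\varepsilon)^2)\le2\varepsilon$. So it suffices to show that $N(\alpha)\le2N(\beta)$.

The number $1-\alpha_i=(1+a_i)(1-\beta_i)$ is at most $1$ and lies between $1-\beta_i$ and $2(1-\beta_i)$. Hence there are events $A_i$ and $B_i$, each of probability $1-\beta_i$, whose union has probability $1-\alpha_i$. Take these pairs of events to be independent across $i$, and draw $\by\sim(\pi_\mu)^k$ independently of them. Redraw the coordinates of $\by$ for which $A_i$ occurs to get $\by'$. Then redraw the coordinates of $\by'$ for which $B_i$ occurs to get $\by''$.

Whichever events occur, $\by'$ has distribution $(\pi_\mu)^k$, so it is independent of the events. Thus $(\by,\by')$ and $(\by',\by'')$ are $\beta$-correlated, while $(\by,\by'')$ is $\alpha$-correlated. If $g(\by)\ne g(\by'')$, then $g$ changes value in one of the two steps, and a union bound gives $N(\alpha)\le2N(\beta)$.
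\end{proof}

\end{document}
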